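# A two-sided series test for Hunt's hypothesis (H) for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the exponent of a Lévy process on $\mathbb R^n$ we define an explicit sequence $\sigma_j$. For processes with resolvent densities, we prove that Hunt's hypothesis (H) fails if $\sum\sigma_j<\infty$ and holds if $\sum\sigma_j/\log^2j=\infty$. A version holds for all Lévy processes. We also strengthen the extended Kanda–Forst–Rao theorem of Hu, Sun and Zhang, and decide the example they left open. Finally, we treat driftless subordinators whose Lévy density lies between $x^{-1-\alpha}$ and $x^{-1-\alpha}\log^P(1/x)$. We prove (H) for all $P<6$, where the known range was $P\le2-\alpha$. The exponent $6$ is optimal for $\alpha\ge3/5$.

## 1. Introduction

Let $X$ be a Lévy process on $\mathbb R^n$ with Lévy measure $\mu$ and exponent $\psi$, so that $\mathbb Ee^{i\langle z,X_t\rangle}=e^{-t\psi(z)}$. Write $R=\operatorname{Re}\psi$ and $T_F=\inf\{t>0:X_t\in F\}$.

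A nearly Borel set $F$ is *thin* if $\mathbb P^x(T_F=0)=0$ for all $x$. It is *polar* if $\mathbb P^x(T_F<\infty)=0$ for all $x$, and *essentially polar* if this holds for almost all $x$. Subsets inherit these names. A *semipolar* set is a countable union of thin sets. We consider:

- **(H)** Every semipolar set is polar.
- **(H₀)** Every semipolar set is essentially polar.

Clearly (H) implies (H₀). They are equivalent when $X$ has resolvent densities [Ha, Theorem 2.1]. Getoor's problem is to determine which Lévy processes satisfy (H).

### Previous results

Assume that resolvent densities exist, and put $A=1+R$. Let $f$ be a positive increasing function with $\int^\infty d\lambda/(\lambda f(\lambda))=\infty$.

Kanda [Ka1] and Forst [Fo] proved (H) when $|\operatorname{Im}\psi|\le CA$; see [R1] for this generality. Rao [R3] weakened the condition to $|\operatorname{Im}\psi|\le Af(A)$. The extended Kanda–Forst–Rao theorem of Hu, Sun and Zhang [HSZ, Theorem 4.5] gives (H) when

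$$\operatorname{Im}\psi=\psi_1+\psi_2,\qquad|\psi_1|\le Af(A),\qquad\int\frac{|\psi_2|}{|1+\psi|^2}\,dz<\infty.\tag{EKFR}$$

Further sufficient conditions appear in [HS1, HS2] and the survey [HS3]. The necessary and sufficient conditions of [R3, HSZ, HS1] must be checked for a whole class of test measures, such as all measures of finite energy.

Recently Sun [S1] constructed a driftless subordinator with smooth transition densities that fails (H). In [S2] he studied, among other things, driftless subordinators whose Lévy density satisfies

$$cx^{-1-\alpha}\le\rho(x)\le Cx^{-1-\alpha}\log^P(1/x)\quad\text{near }0,\tag{1.1}$$

where $0<\alpha<1$ and $P\ge0$. He proved (H) for $P\le2-\alpha$. He gave counterexamples for large $P$, in particular for $P>8$ when $\alpha=1/2$.

### New results

For $\psi(z)\ne0$ put

$$\varepsilon(z)=\frac{R(z)}{|\psi(z)|},\qquad S(z)=\sum_{k\ge1}\frac1{k^2}\min\Big(1,\frac{R(kz)}{|\psi(z)|}\Big).$$

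For $j\ge2$ put

$$D_j=\{z:2^j\le|\psi(z)|<2^{j+1}\},\qquad\varepsilon_j=\inf_{D_j}\varepsilon,\qquad\sigma_j=\inf_{D_j}S.$$

An infimum over the empty set is taken to be $1$. Since $\sqrt R$ is subadditive, $R(kz)\le k^2R(z)$. Hence

$$\varepsilon(z)\le S(z)\le\sum_k\min(k^{-2},\varepsilon(z))\le2\sqrt{\varepsilon(z)}.\tag{1.2}$$

**Theorem 1.** *Let $X$ be any Lévy process on $\mathbb R^n$.*

- **(A)** *If $\sum\varepsilon_j=\infty$, then* (H₀) *holds.*
- **(B)** *If $\sum\sigma_j/\log^2j=\infty$, then* (H₀) *holds.*
- **(C)** *If $\sum\sigma_j<\infty$, then* (H₀) *and* (H) *fail. In particular, they fail if $\sum\sqrt{\varepsilon_j}<\infty$.*

*In (A) and (B) the infima may be taken over $D_j\setminus N$, for any measurable $N$ with $\operatorname{Leb}(N\cap D_j)=o(2^j)$.*

Part (A) refines Rao's method and contains the (EKFR) theorem. The main new results are (B) and (C). To my knowledge, they are the first conditions on $\psi$ alone that nearly match for all Lévy processes. They are not an exact characterization: a gap of $\log^2j\asymp(\log\log|\psi|)^2$ remains.

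**Theorem 2.** *Let $n=1$, and suppose that $R(z')\le C(1+R(z))$ whenever $0\le z'\le z$. Then* (H₀) *fails if and only if $X$ has bounded variation and nonzero drift.*

*In particular,* (H) *holds for every driftless subordinator with a nonincreasing Lévy density, and for the subordinators of* [HSZ, Section 5].

The last case was left open in [HSZ] and again in [HS3].

**Theorem 3.** *Consider driftless subordinators satisfying (1.1).*

1. *If $P<6$, all of them satisfy* (H).
2. *If $\alpha\ge1/2$ and $P>\max\{6,\,9-2\alpha/(1-\alpha)\}$, one of them fails* (H).

Thus the critical value of $P$ is exactly $6$ for $\alpha\ge3/5$. For $\alpha=1/2$, the interval known to contain it shrinks from $[3/2,8]$ to $[6,7]$.

If $\varepsilon_j\asymp j^{-p}$, Theorem 1 gives (H₀) for $p\le1$ and its failure for $p>2$. Both thresholds are optimal.

**Theorem 4.** *For each $p\in(1,2]$ there are two real Lévy processes with transition densities and $\varepsilon_j\asymp j^{-p}$, exactly one of which satisfies* (H). *Moreover, $\log^2j$ in (B) cannot be replaced by $\log^aj$ with $a<1$.*

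Throughout, $c$ and $C$ are positive constants that may depend on the process and change from line to line.

## 2. Energy, and the proof of (A)

For a probability measure $\nu$ put $\hat\nu(z)=\int e^{-i\langle z,x\rangle}\nu(dx)$ and

$$m(dz)=(2\pi)^{-n}|\hat\nu(z)|^2dz,\qquad\mathcal E_\nu(\lambda)=\int\operatorname{Re}\frac1{\lambda+\psi}\,dm.$$

The $\lambda$-capacity of a compact set $F$ is $\operatorname{Cap}_\lambda(F)=\lambda\int\mathbb E^xe^{-\lambda T_F}dx<\infty$. We use the classical capacity–energy comparison ([Ka1, Ha, R2]; see [Be, Chapter II] or [Sa, §43]):

$$\operatorname{Cap}_\lambda(F)\asymp1\big/\inf\{\mathcal E_\nu(\lambda):\nu(F)=1\}.\tag{2.1}$$

The constants do not depend on $F$ or $\lambda$.

The next lemma follows Kanda's idea [Ka2]. For processes with resolvent densities it is contained in [HSZ, Theorem 5.1].

**Lemma 2.1.** *If* (H₀) *fails, there is a probability measure $\nu$ with $\mathcal E_\nu(1)<\infty$ and $\inf_\lambda\mathcal E_\nu(\lambda)>0$.*

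*Proof.* Some thin nearly Borel set $B$ is not essentially polar. It is the union over $k$ of the sets $\{x\in B:\mathbb E^xe^{-T_B}\le1-1/k\}$. By the approximation of hitting times by compact subsets [BG, I.10], one of these sets contains a compact $F$ that is not essentially polar.

The strong Markov property at the successive visits to $F$ gives

$$\mathbb E^x\sum_{s>0}e^{-s}1_F(X_s)\le k\,\mathbb E^xe^{-T_F}.$$

Hence $a=\int\mathbb E^x\#\{s\in(0,1]:X_s\in F\}\,dx$ is finite. Lebesgue measure is invariant, so the same integral for any time interval $(s,t]$ equals $a(t-s)$. Therefore

$$0<\operatorname{Cap}_\lambda(F)\le\lambda\int_0^\infty ae^{-\lambda s}ds=a$$

for every $\lambda$. Now apply (2.1). ∎

Until the end of Section 3, assume that (H₀) fails, fix such a $\nu$, and write $\mathcal E=\mathcal E_\nu$.

**Positivity.** Let $\chi\ge0$ be integrable on $(0,\infty)$, with Laplace transform $\tilde\chi(v)=O(|1+v|^{-2})$ on $\operatorname{Re}v\ge0$. Then $|\hat\nu|^2\tilde\chi(\psi)$ is integrable and is the Fourier transform of a finite positive measure. Fourier inversion at the origin gives $\int\operatorname{Re}\tilde\chi(\psi)\,dm\ge0$.

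Taking $\chi(s)=e^{-\lambda s}-e^{-\lambda's}$ with $\lambda<\lambda'$ shows that $\mathcal E$ decreases to a limit $c_0>0$. Taking $\chi(s)=e^{-\lambda s}\big(2(1-e^{-s/t})-\min(1,s/t)\big)$ gives

$$\int\operatorname{Re}\frac{1-e^{-t(\lambda+\psi)}}{t(\lambda+\psi)^2}\,dm\le2\big(\mathcal E(\lambda)-\mathcal E(\lambda+1/t)\big).\tag{2.2}$$

**Distribution of $|\psi|$.** A direct computation gives

$$\Big|\operatorname{Re}\frac1{\lambda+\psi}-\frac\lambda{\lambda^2+|\psi|^2}\Big|\le\frac R{|\lambda+\psi|^2}.$$

By dominated convergence, $\int(\lambda^2+|\psi|^2)^{-1}dm\sim c_0/\lambda$ as $\lambda\to\infty$. Karamata's Tauberian theorem for Stieltjes transforms [BGT, Theorem 1.7.4] then gives $m\{|\psi|\le y\}\sim2c_0y/\pi$. Since $m\le\operatorname{Leb}$,

$$m(D_j\setminus N)\ge c2^j\quad\text{for large }j.\tag{2.3}$$

Summing over dyadic ranges also gives, for $\lambda\ge1$ and $p>1$,

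$$\int|\lambda+\psi|^{-p}dm\le C_p\lambda^{1-p},\qquad\int_{|\psi|>\lambda}|\psi|^{-2}dm\le C/\lambda.\tag{2.4}$$

**Proof of (A).** On $D_j$ we have $R/|1+\psi|^2\ge c2^{-j}\varepsilon$. Since $\int R\,|1+\psi|^{-2}dm\le\mathcal E(1)$, (2.3) gives $\sum_j\inf_{D_j\setminus N}\varepsilon<\infty$. This is the contrapositive of (A). ∎

**Why (A) contains the (EKFR) theorem.** Put $B=|1+\psi|$ and $N=\{|\psi_2|>B/4\}$. Under (EKFR), $\int_Ndz/B<\infty$, so $\operatorname{Leb}(N\cap D_j)=o(2^j)$. Off $N$ we have $\frac34B\le A(1+f(B))$. Hence on $D_j\setminus N$,

$$\varepsilon\ge\frac{A-1}B\ge\frac3{4(1+f(2^{j+2}))}-2^{-j}.$$

These lower bounds have a divergent sum.

## 3. Proof of (B)

**Proposition 3.1.** *There are numbers $\kappa_j\ge0$ with $\sum\kappa_j/\log j<\infty$ such that, for $j\ge16$ and $1\le k\le j^4$,*

$$2^{-j}\int_{D_j}\min\big(1,2^{-j}R(kz)\big)\,m(dz)\le k\,\kappa_j.\tag{3.1}$$

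This implies (B). Multiply (3.1) by $k^{-2}$, sum over $k\le j^4$, and use (2.3). The result is

$$\inf_{D_j\setminus N}S\le C(\kappa_j\log j+j^{-4})$$

for large $j$. So the series in (B) converges whenever (H₀) fails.

The point of (3.1) is that it has the factor $k$ rather than the trivial $k^2$. We gain it by rounding to a function that is essentially an indicator. A similar use of subadditivity for indicators occurs in work on Gaussian noise sensitivity [KO].

For a nonnegative sequence $a\in\ell^1$ and $u\ge0$, put

$$\Delta(a,u)=\Big(\sum_la_l-u\Big)^2+\sum_{l\ne l'}a_la_{l'}.$$

Below, $\|\cdot\|$ is the $\ell^2$ norm.

**Lemma 3.2.** *For such pairs $(a^0,u_0),\dots,(a^k,u_k)$,*

$$\|a^k-a^0\|^2\le C\Big(k\sum_{i<k}|u_{i+1}-u_i|^2+\sum_{i<k}\|a^{i+1}-a^i\|^2+\sum_{i\le k}\Delta(a^i,u_i)\Big).$$

*Proof.* Given $(a,u)$, let $s=\sum a_l$ and $M=\max a_l$. Let $e$ be the coordinate vector at an index where the maximum is attained. Then $\|a-se\|\le2(s-M)$ and

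$$(s-M)^2\le s(s-M)\le s^2-\sum a_l^2=\sum_{l\ne l'}a_la_{l'}.$$

Thus $b=ue$ satisfies $\|a-b\|^2\le8\Delta(a,u)$.

Form $b^0,\dots,b^k$ in this way, and let $U=\sum_i|u_{i+1}-u_i|$. If all the chosen indices agree, then $\|b^k-b^0\|\le U$. If the index changes from step $i$ to step $i+1$, then $u_i\le\|b^{i+1}-b^i\|$ and $\|b^k-b^0\|\le u_k+u_0\le2u_i+U$. In both cases,

$$\|b^k-b^0\|\le U+2\max_i\|b^{i+1}-b^i\|.$$

Consequently,

$$\|a^k-a^0\|\le U+2\max_i\|a^{i+1}-a^i\|+6\max_i\|a^i-b^i\|.$$

Square this, bound the maxima by sums, and apply Cauchy–Schwarz to $U$. ∎

*Proof of Proposition 3.1.* Put

$$t=2^{-j},\quad\lambda=2^jj^{-4}\ge1,\quad r=e^{-\lambda t},\quad w=\lambda+\psi,\quad\zeta=e^{-tw}.$$

Let $P_s$ be convolution with the law of $-X_s$. Its Fourier multiplier is $e^{-s\psi}$. The positive measures

$$u=\int_0^\infty e^{-\lambda s}P_s\nu\,ds,\qquad q=\int_0^te^{-\lambda s}P_s\nu\,ds=u-rP_tu$$

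have Fourier transforms $\hat\nu/w$ and $\hat\nu(1-\zeta)/w$. These lie in $L^2$, so $u$ and $q$ are nonnegative $L^2$ functions.

With $X_0=0$, define the random sequence

$$a_l(x)=r^lq(x+X_{lt}),\qquad l\ge0.$$

It is summable $dx\otimes\mathbb P$-almost everywhere. Finally, put

$$V=\int\frac{1-e^{-2tR}}{|w|^2}\,dm,\qquad W=\int\frac{\operatorname{Re}\zeta-|\zeta|^2}{|w|^2}\,dm.$$

**Step 1: two identities.** Telescoping gives

$$\sum_la_l(x)-u(x)=\sum_{l\ge0}r^{l+1}\big(u(x+X_{(l+1)t})-P_tu(x+X_{lt})\big).$$

The summands are martingale differences, hence orthogonal in $L^2(dx\otimes\mathbb P)$. By Plancherel's theorem, the $l$-th has squared norm $r^{2l+2}(\|u\|_2^2-\|P_tu\|_2^2)=r^{2l+2}V$.

For $d\ge1$, Plancherel's theorem also gives

$$\mathbb E\int a_la_{l+d}\,dx=r^{2l}\int\operatorname{Re}(\zeta^d)\frac{|1-\zeta|^2}{|w|^2}\,dm.$$

The sum of the right side over $d\ge1$ is $r^{2l}W$. Thus $W\ge0$, and

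$$(1-r^2)\,\mathbb E\int\Delta(a(x),u(x))\,dx\le V+2W.\tag{3.2}$$

**Step 2: translations.** Fix $h\in\mathbb R^n$. Apply Lemma 3.2 with $a^i=a(x+ih)$ and $u_i=u(x+ih)$ for $0\le i\le k$. Integrate over $dx\otimes\mathbb P$ and multiply by $1-r^2$. We have $k(1-r^2)\le2k\lambda t\le2$ and $|1-\zeta|\le2$. So (3.2) and Plancherel's theorem give

$$\int|1-e^{ik\langle z,h\rangle}|^2\frac{|1-\zeta|^2}{|w|^2}\,dm\le Ck\Big(\int\frac{|1-e^{i\langle z,h\rangle}|^2}{|w|^2}\,dm+V+W\Big).$$

Average $h$ over the law of $X_t-X_t'$, where $X'$ is an independent copy of $X$. This gives

$$\int\big(1-e^{-2tR(kz)}\big)\frac{|1-\zeta|^2}{|w|^2}\,dm\le Ck(V+W).$$

On $D_j$ we have $|tw|\le3<2\pi$, and hence $|1-\zeta|/|w|\ge ct$. So (3.1) holds with $\kappa_j=C(V+W)/t$.

**Step 3: estimating $W$.** Let $g(v)=(1-e^{-v})/v$ and $x=\operatorname{Re}v>0$. Since $\bar v=2x-v$,

$$\Phi(v):=\operatorname{Re}\Big(e^{-v}-e^{-2x}-(1-e^{-v})\frac{\bar v}v\Big)=2x\big(g(2x)-\operatorname{Re}g(v)\big).$$

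For $|v|\le1$ this is $O(x|v|)$. For $|v|\ge1$ its modulus is at most $1-e^{-2x}+4x/|v|$. Hence $|\Phi(v)|\le C\min(1,x)\min(1,|v|)$, and

$$|\Phi(tw)|\le C\big(\min(1,tR)+\lambda t\,|tw|^{1/2}\big).$$

By the definition of $\Phi$,

$$W=\int\operatorname{Re}\frac{1-\zeta}{w^2}\,dm+\int\frac{\Phi(tw)}{|w|^2}\,dm.$$

Apply (2.2), and (2.4) with $p=3/2$. Since $\sqrt{\lambda t}=j^{-2}$, we obtain

$$\kappa_j\le C\Big(\int\frac{\min(2^j,R)}{|w|^2}\,dm+\mathcal E(2^jj^{-4})-\mathcal E(2^{j+1})+j^{-2}\Big).\tag{3.3}$$

**Step 4: summation.** Let $\Omega_j=[2^jj^{-6},2^jj^2]$. By (2.4), the regions $|\psi|<2^jj^{-6}$ and $|\psi|>2^jj^2$ each contribute $O(j^{-2})$ to the integral in (3.3).

Let $\eta$ be the sum of the measure $-d\mathcal E$ on $[1,\infty)$ and the image of $R\,|1+\psi|^{-2}m$ under $|\psi|$. Then $\eta$ is finite, and

$$\kappa_j\le C\big(\eta(\Omega_j)+j^{-2}\big).$$

Each $\Omega_j$ meets only $O(\log j)$ of the later intervals. So $\sum_j1_{\Omega_j}/\log j$ is a bounded function, and $\sum\kappa_j/\log j<\infty$. ∎

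## 4. Proof of (C)

If $S(z)$ is small, $e^{i\langle z,X_t\rangle}$ rotates almost deterministically for a few periods. Phases of this kind underlie Sun's examples [S1, S2]. We show that one such phase at each time scale is enough to make (H₀) fail. No arithmetic relation between the frequencies is needed.

Write $[x]$ for the representative of $x$ modulo $1$ in $[-\frac12,\frac12)$. The function $|[x]|$ is even and subadditive.

**Lemma 4.1.** *Let $X_0=0$ and $Y_s=(\langle z,X_s\rangle+s\operatorname{Im}\psi(z))/2\pi$. If $t\le L/|\psi(z)|$, then*

$$\mathbb E\sup_{s\le t}|[Y_s]|\le C_LS(z).$$

*Proof.* We have $\mathbb Ee^{2\pi iY_s}=e^{-sR(z)}$. Let $Y'$ be an independent copy of $Y$. By Jensen's inequality,

$$\mathbb E|1-e^{2\pi iY_s}|\le1-e^{-sR(z)}+\mathbb E|1-e^{2\pi i(Y_s-Y_s')}|.$$

The Fourier series $|1-e^{i\theta}|=\frac8\pi\sum_{k\ge1}\frac{1-\cos k\theta}{4k^2-1}$ shows that the last expectation equals

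$$\frac8\pi\sum_{k\ge1}\frac{1-e^{-2sR(kz)}}{4k^2-1}.$$

Hence $\mathbb E|[Y_s]|\le C_LS(z)$ for $s\le2t$.

Let $\tau=\inf\{s:|[Y_s]|>2a\}$. If $\tau\le t\le s\le2t$, then $|[Y_s]|\ge a$ or $|[Y_s-Y_\tau]|\ge a$. Integrate over $s\in[t,2t]$ and use the strong Markov property:

$$t\,\mathbb P(\tau\le t)\le2\int_0^{2t}\mathbb P(|[Y_s]|\ge a)\,ds.$$

Integrating over $a>0$ finishes the proof. ∎

Assume that $\sum\sigma_j<\infty$. For large $j$ choose $z_j\in D_{5j}$ with $\sum S(z_j)<\infty$. Then $\varepsilon(z_j)\to0$. Replacing $z_j$ by $-z_j$ if necessary, we have

$$y_j:=-\operatorname{Im}\psi(z_j)/2\pi\sim|\psi(z_j)|/2\pi.$$

Choose $J$ so large that $y_j>0$ and $b_j:=y_{j+1}/y_j\in[10,100]$ for $j\ge J$. Put $\xi_j=z_j/2\pi$.

**The set.** Start $X$ from the standard Gaussian law. Let $(\omega_j)_{j\ge J}$ be independent uniform variables on $[0,1)$, independent of $X$. Include them in the initial $\sigma$-field. Define

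$$\theta_j(x)=[\langle\xi_j,x\rangle+\omega_j],\qquad F=\{x:|\theta_{j+1}(x)-b_j\theta_j(x)|<\tfrac12\text{ for all }j\ge J\}.$$

For each $\omega$ this is a Borel set. On $F$ we have $|\theta_j|<1/b_j\le0.1$ for all $j\ge J$.

**Stopping times.** Put $T_J=0$ and define recursively

$$a_j=\theta_j(X_{T_j}),\qquad\phi_j=[\theta_{j+1}(X_{T_j})-b_ja_j],$$

$$T_{j+1}=T_j+\big(-\tfrac14-\phi_j-b_ja_j\big)^+/y_{j+1}.$$

The phase errors after time $T_j$ are

$$e_j(s)=[\langle\xi_j,X_{T_j+s}-X_{T_j}\rangle-y_js],\qquad e_j'(s)=[\langle\xi_{j+1},X_{T_j+s}-X_{T_j}\rangle-y_{j+1}s].$$

Put $\delta_j=\sup_{s\le1/y_j}\big(100|e_j(s)|+|e_j'(s)|\big)$. By Lemma 4.1 and the strong Markov property,

$$\mathbb E\delta_j\le C\big(S(z_j)+S(z_{j+1})\big).$$

The variables $T_j$, $a_j$ and $\delta_j$ depend only on $X,\omega_J,\dots,\omega_j$. Given these data, $\phi_j$ is uniform on $[-\frac12,\frac12)$, because of the shift $\omega_{j+1}$. Therefore the event

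$$G=\{|a_J+\tfrac14|\le0.01\}\cap\bigcap_{j\ge J}\{\delta_j\le0.01,\ |\phi_j|+\delta_j<\tfrac12\}$$

has probability at least $0.02-102\sum_{j\ge J}\mathbb E\delta_j$. This is positive if $J$ is large.

**An isolated visit.** Work on $G$, and put $I_j=[T_j,T_j+1/(2y_j)]$. Suppose inductively that $|a_j+\frac14|\le0.01$. Then

$$y_j(T_{j+1}-T_j)=-a_j-(\tfrac14+\phi_j)/b_j\in[0.16,0.29].$$

So $I_{j+1}$ lies in the interior of $I_j$. For $t=T_j+s\in I_j$ we have

$$\theta_j(X_t)=a_j+y_js+e_j(s),$$

because the two sides agree modulo $1$ and the right side has modulus at most $0.27$. Also $\theta_{j+1}(X_t)=[L_j(t)]$, where

$$L_j(t)=b_ja_j+\phi_j+y_{j+1}s+e_j'(s)=-\tfrac14+y_{j+1}(t-T_{j+1})+e_j'(s).\tag{4.1}$$

Taking $t=T_{j+1}$ gives $|a_{j+1}+\frac14|\le0.01$, which continues the induction. Moreover,

$$|L_j(t)-b_j\theta_j(X_t)|\le|\phi_j|+\delta_j<\tfrac12\qquad(t\in I_j).\tag{4.2}$$

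Let $T$ be the single point of $\bigcap_jI_j$. Since $T\in I_{j+1}$, (4.1) gives $|L_j(T)|\le0.26$. Thus $\theta_{j+1}(X_T)=L_j(T)$ for every $j$, and (4.2) shows that $X_T\in F$.

Conversely, suppose that $t\in I_j$ and $X_t\in F$. The numbers $\theta_{j+1}(X_t)$ and $L_j(t)$ differ by an integer. Both are at distance less than $\frac12$ from $b_j\theta_j(X_t)$, so they are equal. Hence $|L_j(t)|<0.1$, and (4.1) gives $y_{j+1}(t-T_{j+1})\in[0.14,0.36]$. So $t\in I_{j+1}$.

By induction, $T$ is the only time in $I_J$ at which $X$ is in $F$. It is an interior point of $I_J$.

**Conclusion.** By Fubini's theorem, fix $\omega$ with $\mathbb P(G\mid\omega)>0$. On $G$ we have $T_F=T$ and $X_{T_F}\in F$, and there is no immediate return to $F$. By the strong Markov property, almost surely on $G$ the point $X_{T_F}$ is not in the set $F^r$ of regular points for $F$.

The set $F\setminus F^r$ is semipolar [BG, II.3.3]. It is hit with positive probability from an absolutely continuous initial law, so it is not essentially polar. This proves the first assertion of (C). The second follows from (1.2). ∎

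## 5. Proof of Theorem 2

Suppose that $X$ has bounded variation and nonzero drift. By Kesten and Bretagnolle [Ke, Br], $\{0\}$ is not essentially polar and $0$ is not regular for itself. So (H₀) fails.

Conversely, suppose that (H₀) fails. Let $\varsigma^2$ be the Gaussian coefficient, and put

$$H(z)=\varsigma^2z^2+\int\min(1,z^2x^2)\,\mu(dx).$$

Since $1-\sin u/u\ge c\min(1,u^2)$, the hypothesis gives

$$H(z)\le\frac Cz\int_0^zR(z')\,dz'\le C(1+R(z)).$$

By (A), we can therefore choose positive $z_j\in D_j$, for large $j$, with $\sum2^{-j}H(z_j)<\infty$.

For $0<s\le1$, the linear terms cancel in $\psi(sz)-s\psi(z)$. Also $|1-e^{isu}-s(1-e^{iu})|\le C\min(1,u^2)$. Hence $|\psi(sz)-s\psi(z)|\le CH(z)$. For $g(z)=|\psi(z)|/z$ this gives

$$\Big|1-\frac{g(z)}{g(sz)}\Big|\le\frac{CH(z)}{|\psi(sz)|}.$$

Apply this with $z$ the larger and $sz$ the smaller of $z_j,z_{j+1}$. The errors are summable, so $g(z_j)\to d\in(0,\infty)$.

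Thus $z_j\asymp2^j$, and $\int_1^\infty H(z)z^{-2}dz<\infty$. This means that $\varsigma=0$ and $\int\min(1,|x|)\,\mu(dx)<\infty$, so $X$ has bounded variation. Its drift has modulus $\lim_{z\to\infty}g(z)=d>0$.

For the last assertion, note that for $I=(0,r)$ and for $I=(r/2,r)$,

$$\int_I(1-\cos zx)\,dx\asymp r\min(1,r^2z^2),$$

with absolute constants. A nonincreasing density is a mixture of indicators of intervals of the first kind. The density in [HSZ, Section 5] equals $x^{-1-\alpha}$ on disjoint intervals $(1/(2n_k^2),1/n_k^2)$ and vanishes elsewhere. It is therefore comparable to a mixture of indicators of intervals of the second kind.

In both cases $R$ is comparable to an increasing function and the drift is zero, so (H₀) holds. An infinite absolutely continuous Lévy measure gives transition densities [Sa, Theorem 27.7], and then (H) follows. If the Lévy measure is finite, $X$ is compound Poisson and only the empty set is semipolar. ∎

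## 6. Proof of Theorem 3

From now on $n=1$. For an integer $K\ge1$ put

$$\varphi_z(x)=\operatorname{dist}(zx,2\pi\mathbb Z),\qquad Q_K(z)=\int\min(1,K^2\varphi_z^2)\,d\mu.$$

**Lemma 6.1.** *For $y>0$,*

$$\min\Big(1,\frac{Q_K(z)}y\Big)\le\frac CK\sum_{k\le2K}\min\Big(1,\frac{R(kz)}y\Big).$$

*For $y=|\psi(z)|$, the right side is at most $CKS(z)$.*

*Proof.* For $|\theta|\le\pi$ we have $K^{-1}\sum_{k\le K}(1-\cos k\theta)\ge c\min(1,K^2\theta^2)$. This follows termwise if $K|\theta|\le\pi$. Otherwise it follows from $\sum_{k\le K}\cos k\theta\le\pi/(2|\theta|)$.

So $R(k_0z)\ge cQ_K(z)$ for some $k_0\le K$. By subadditivity of $\sqrt R$, for each $k\le K$ one of $R(kz)$ and $R((k+k_0)z)$ is at least $R(k_0z)/4$. Sum over $k$. The last assertion follows from the definition of $S$. ∎

### Part 1

Condition (1.1) gives, for large $z$,

$$cz^\alpha\le R(z)\le|\psi(z)|\le Cz^\alpha\log^Pz.\tag{6.1}$$

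In particular, transition densities exist. Suppose that $P<6$ and (H) fails. Fix $\theta\in(0,1)$ with $5\theta>P-1$. Let $J\to\infty$, and put

$$K=\lfloor J^\theta\rfloor,\qquad L=J^P,\qquad\ell=\lceil\log^2J\rceil.$$

By (B), $\sum_{J\le j\le2J}\sigma_j\le C\log^2J$. By the pigeonhole principle, there is a block of $2\ell$ consecutive integers in $[J,2J]$ on which we can choose positive $z_j\in D_j$ with

$$S(z_j)\le s:=CJ^{-1}\log^4J.$$

Put $\tau=Ks$, which is bounded by a negative power of $J$. By (6.1) and Lemma 6.1,

$$c2^j/L\le z_j^\alpha\le Cs2^j,\qquad Q_K(z_j)\le C\tau2^j.\tag{6.2}$$

Let $r(Z)=\mu((\pi/Z,\infty))$ and $v(Z)=\int_{(0,\pi/Z]}x\,\mu(dx)$. For $Z\ge z_j$,

$$|\psi(z_j)+iz_jv(Z)|\le\int_{x\le\pi/Z}\varphi_{z_j}^2\,d\mu+\int_{x>\pi/Z}\varphi_{z_j}\,d\mu\le CQ_K(z_j)+\frac{\sqrt{Q_K(z_j)\,r(Z)}}K.$$

Here Cauchy–Schwarz was used on the set $\{\varphi_{z_j}\le1/K\}$. Hence

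$$|\psi(z_j)+iz_jv(Z)|\le C\sqrt\tau\,2^j\Big(1+\sqrt{r(Z)/(K^22^j)}\Big).\tag{6.3}$$

**Claim.** *For $j$ in the first half of the block, $r(z_j)\le K^22^j$.*

Suppose instead that $r:=r(z_j)=\Gamma K^22^j$ with $\Gamma>1$. By (6.3), $z_jv(z_j)\le C\sqrt\Gamma\,2^j$.

Choose $j'$ with $4r\le2^{j'}<8r$. Since $r\le CLz_j^\alpha\le CL2^j$, we have $0<j'-j\le C\log J$. So $j'$ lies in the block. From

$$4r\le|\psi(z_{j'})|\le z_{j'}v(z_j)+2r$$

we obtain $z_{j'}\ge cK^2z_j$.

By (6.2), each of the sets $\{\varphi_{z_j}>K^{-2}\}$ and $\{\varphi_{z_{j'}}>K^{-1}\}$ has $\mu$-measure at most $C\tau r$.

The rest of $(\pi/z_j,\infty)$ lies in the intervals of radius $K^{-2}/z_j$ about the points $2\pi k/z_j$, $k\ge1$. It also satisfies $\varphi_{z_{j'}}\le1/K$. Since $z_{j'}\ge cK^2z_j$, it occupies Lebesgue measure at most $CK^{-3}/z_j$ in each of these intervals. By (1.1) and (6.2), its $\mu$-measure is at most

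$$C+CLK^{-3}z_j^\alpha\sum_kk^{-1-\alpha}\le C+CLsK^{-5}r=o(r).$$

The additive constant covers the jumps away from the origin, and the last step uses $5\theta>P-1$. Altogether $r=o(r)$, which is absurd. This proves the claim.

Now take consecutive $j,j+1$ in the first half of the block. Apply (6.3) to both frequencies, with $Z=\max(z_j,z_{j+1})$. By the claim, both $|\psi(z_j)|/z_j$ and $|\psi(z_{j+1})|/z_{j+1}$ equal $v(Z)(1+O(\sqrt\tau))$.

So $\log(|\psi(z_j)|/z_j)$ changes by $O(\ell\sqrt\tau)=o(1)$ across the first half of the block. But (6.2) gives

$$\log(|\psi(z_j)|/z_j)=(1-1/\alpha)\,j\log2+O(\log J),$$

which changes by at least $c\log^2J$ there. This contradiction proves Part 1. ∎

### Part 2

As in [S2], we add narrow bumps to a stable density. Part (C) then replaces the construction of a test measure.

Put $\beta=2\alpha/(1-\alpha)\ge2$ and $\gamma=\max(0,3-\beta)$. Choose $a>1$ with $a(6+\gamma)\le P$. Define

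$$u_i=i^a,\qquad M_i=\lceil u_i^{2/(1-\alpha)}\rceil,\qquad h_i=(M_1\cdots M_i)^{-1},\qquad r_i=u_i^3h_i^{-\alpha},$$

$$E_i=\{x\in[h_i,(1+u_i^{-3})h_i]:\operatorname{dist}(x,h_{i+1}\mathbb Z)\le u_i^{-\gamma}h_{i+1}\}.$$

Let $\mu_i$ be the uniform measure of mass $r_i$ on $E_i$. Take the driftless subordinator with Lévy measure $\mu=x^{-1-\alpha}dx+\sum_i\mu_i$. This is allowed because $\sum r_ih_i<\infty$.

Since $h_i\in h_{i+1}\mathbb Z$, we have $\operatorname{Leb}(E_i)\ge u_i^{-3-\gamma}h_i$. So $\mu_i$ has density at most $i^Ph_i^{-1-\alpha}$. The sets $E_i$ are disjoint, and $\log(1/h_i)\ge ci$ for $i\ge2$. Hence (1.1) holds.

Put $B_i=h_{i-1}^{-\alpha}$ and $y_i=2\pi r_i/M_i$. Then

$$y_i\asymp u_iB_i,\qquad y_{i+1}/y_i\asymp M_i^\alpha\asymp u_i^\beta.$$

Given a large $j$, choose $i$ with $10y_i\le2^j<10y_{i+1}$. Let $k$ be an integer nearest to $\frac32\,2^j/y_i$, and put $z=2\pi k/h_{i-1}$. Then $k/M_i\le Cu_i^{-2}$.

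Split $\mu=\mu'+\mu''$, where $\mu'=\sum_{l\ge i}\mu_l$. Since $r_{l+1}h_{l+1}/(r_lh_l)\to0$,

$$z\int x\,d\mu'\sim ky_i,\qquad z^2\int x^2d\mu'\le Cky_i\frac k{M_i}\le C2^ju_i^{-2}.\tag{6.4}$$

Each of the following contributions to $\int\varphi_z\,d\mu''$ is at most $CkB_i$.

- The stable part contributes $Cz^\alpha$.
- On $E_{i-1}$ we have $\varphi_z\le2\pi ku_{i-1}^{-3}$, and the mass is $u_{i-1}^3B_i$.
- On $E_{i-2}$ we have $\varphi_z\le2\pi ku_{i-2}^{-\gamma}$, and the mass is at most $Cu_i^{3-\beta}B_i$.
- The earlier bumps have total mass at most $Cu_i^{3-2\beta}B_i$.

Therefore

$$\int\varphi_z\,d\mu''\le C2^j/u_i.\tag{6.5}$$

By (6.4) and (6.5), $|\psi(z)|\sim ky_i$, so $z\in D_j$.

To bound $S(z)$, treat $\mu'$ as in (1.2), using (6.4). For $\mu''$, use (6.5) and the inequality

$$\sum_{l\ge1}l^{-2}(1-\cos l\theta)\le\tfrac\pi2\operatorname{dist}(\theta,2\pi\mathbb Z).$$

This gives $S(z)\le C/u_i$. Each $i$ serves $O(\log i)$ values of $j$. Thus $\sum\sigma_j\le C+C\sum i^{-a}\log i<\infty$, and (H) fails by (C). ∎

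## 7. Proof of Theorem 4

**Processes that fail (H).** Let $X_t=t+Z_t$, where $Z$ is a symmetric pure-jump process. Give $Z$ the Lévy density $x^{-2}\Lambda(1/|x|)$ near $0$ and zero elsewhere, where

$$\Lambda(u)=(\log u)^{-p}\quad(p>1)\qquad\text{or}\qquad\Lambda(u)=(\log u)^{-1}(\log\log u)^{-1-\delta}\quad(\delta>0).$$

Then $R(z)\asymp|z|\Lambda(|z|)$ and $|\psi(z)|\sim|z|$. The process has transition densities, bounded variation and nonzero drift. So it fails (H), as at the start of Section 5.

The first choice of $\Lambda$ gives $\varepsilon_j\asymp j^{-p}$. For the second choice, the terms $k\le j$ of $S$ give

$$\sigma_j\ge c\Lambda(2^j)\log j\asymp\frac1{j\log^\delta j}.$$

So $\sum\sigma_j/\log^{1-\delta}j=\infty$. This proves the last assertion of the theorem.

**Processes that satisfy (H).** For $p>0$ put $M_i=\max(4,\lceil i^p\rceil)$ and $h_i=(M_1\cdots M_i)^{-1}$. Take the driftless subordinator with

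$$\mu=x^{-1}e^{-x}dx+\sum_{i\ge1}2^i\delta_{h_i}.$$

Its gamma component has exponent $\log(1-iz)$ and ensures that transition densities exist. We show that $\varepsilon_j\asymp j^{-p}$, and that (H) holds if and only if $p\le2$.

*Upper bound.* Put $y_i=2\pi2^i/M_i$, so that $y_{i+1}/y_i\to2$. Given a large $j$, choose $i$ with $10y_i\le2^j<10y_{i+1}$. Let $k$ be an integer nearest to $\frac32\,2^j/y_i$, and put $z=2\pi k/h_{i-1}$. Then $i\sim j$ and $k$ is bounded.

The atoms of index less than $i$ contribute nothing to $\psi(z)$. The gamma part contributes $O(i\log i)$. Taylor expansion of the remaining terms gives $|\psi(z)|\sim ky_i$ and $R(z)\le C2^i/M_i^2$. Hence $z\in D_j$ and $\varepsilon_j\le Cj^{-p}$. By (C), (H) fails for $p>2$.

*Lower bound.* Let $j$ be large and $K=\lceil j^{p/2}\rceil$. We claim that every $z\in D_j$ satisfies

$$R(z)\ge c2^jj^{-p},\qquad Q_K(z)\ge c2^j.\tag{7.1}$$

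This is clear if $R(z)>2^{j-1}$, because $Q_K\ge R/2$. So assume that $R(z)\le2^{j-1}$.

Then $|\operatorname{Im}\psi(z)|\ge2^{j-1}$, while the gamma exponent has bounded imaginary part. Hence $\sum_l2^l\varphi_l\ge c2^j$, where $\varphi_l=\varphi_z(h_l)$.

Call $l\ge2$ *active* if $\varphi_l>\pi/M_l$. If $l\ge2$ is not active, then $\varphi_{l-1}=M_l\varphi_l$, and so $2^l\varphi_l\le\frac12\,2^{l-1}\varphi_{l-1}$. It follows that

$$\sum_{l\text{ active}}2^l\varphi_l\ge c2^j.$$

An active $l$ satisfies $c2^l/M_l^2\le R(z)\le2^j$, which forces $l\le2j$. Thus $\varphi_l\ge cj^{-p}$ for every active $l$. For such $l$ we get $\varphi_l^2\ge cj^{-p}\varphi_l$ and $\min(1,K^2\varphi_l^2)\ge c\varphi_l$. Summing with weights $2^l$ proves (7.1). In particular, $\varepsilon_j\asymp j^{-p}$.

Finally, suppose that $p\le2$ and (H) fails. Integrate Lemma 6.1, with $y=2^j$, over $D_j$ against $m$. By (7.1), (2.3) and Proposition 3.1,

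$$c\le\frac1K\sum_{k\le2K}k\,\kappa_j\le CK\kappa_j.$$

So $\kappa_j\ge c/j$ for large $j$. This contradicts $\sum\kappa_j/\log j<\infty$. Hence (H) holds for $p\le2$. ∎

## References

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BG] R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.

[Br] J. Bretagnolle, Résultats de Kesten sur les processus à accroissements indépendants, *Séminaire de Probabilités V*, Lecture Notes in Math. 191 (1971), 21–36.

[Fo] G. Forst, The definition of energy in non-symmetric translation invariant Dirichlet spaces, *Math. Ann.* 216 (1975), 165–172.

[Ha] J. Hawkes, Potential theory of Lévy processes, *Proc. London Math. Soc.* (3) 38 (1979), 335–352.

[HS1] Z.-C. Hu and W. Sun, Further study on Hunt's hypothesis (H) for Lévy processes, *Sci. China Math.* 59 (2016), 2205–2226.

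[HS2] Z.-C. Hu and W. Sun, Hunt's hypothesis (H) for the sum of two independent Lévy processes, *Commun. Math. Stat.* 6 (2018), 227–247.

[HS3] Z.-C. Hu and W. Sun, Hunt's hypothesis (H) for Markov processes: survey and beyond, *Acta Math. Sin. (Engl. Ser.)* 37 (2021), 491–508.

[HSZ] Z.-C. Hu, W. Sun and J. Zhang, New results on Hunt's hypothesis (H) for Lévy processes, *Potential Anal.* 42 (2015), 585–605; arXiv:1210.2016.

[Ka1] M. Kanda, Two theorems on capacity for Markov processes with stationary independent increments, *Z. Wahrsch. verw. Gebiete* 35 (1976), 159–165.

[Ka2] M. Kanda, Characterization of semipolar sets for processes with stationary independent increments, *Z. Wahrsch. verw. Gebiete* 42 (1978), 141–154.

[Ke] H. Kesten, *Hitting Probabilities of Single Points for Processes with Stationary Independent Increments*, Mem. Amer. Math. Soc. 93, 1969.

[KO] G. Kindler and R. O'Donnell, Gaussian noise sensitivity and Fourier tails, *IEEE Conference on Computational Complexity*, 2012.

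[R1] M. Rao, On a result of M. Kanda, *Z. Wahrsch. verw. Gebiete* 41 (1977), 35–37.

[R2] M. Rao, On polar sets for Lévy processes, *J. London Math. Soc.* (2) 35 (1987), 569–576.

[R3] M. Rao, Hunt's hypothesis for Lévy processes, *Proc. Amer. Math. Soc.* 104 (1988), 621–624.

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[S1] W. Sun, Counterexamples to the pure-jump formulation of Getoor's conjecture, arXiv:2612.00628 (2026).

[S2] W. Sun, Hunt's hypothesis for subordinators between two powers and for independent sums, arXiv:2612.04954 (2026).
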